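\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ci}{\mathbb{C}}
\newcommand{\catO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Uqb}{\mathcal{U}_q\mathfrak{b}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bpsi}{\mathbf{\Psi}}
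\newcommand{\bP}{\mathbf{P}}
\newcommand{\LT}{\mathsf{T}}
\newcommand{\Lsh}{L^{\mathrm{sh}}}
\newcommand{\CA}{\overline{\mathscr{CA}}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Weyl group symmetry of the categories $\catO^w$]{Weyl group symmetry of the twisted categories $\catO^w$ of quantum affine Borel algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each Weyl group element $w$, K.~Wang introduced a category $\catO^w$ of representations of the quantum affine Borel algebra and classified its simple objects. We prove that their $q$-characters are the translates, under the Weyl group action of Frenkel and Hernandez, of the simple $q$-characters of the category $\catO$. Thus the Grothendieck ring of $\catO^w$, with its basis of simple classes, does not depend on $w$.

We factorize these $q$-characters by means of shifted quantum affine algebras, and we prove Wang's conjectures on characters and on projected limits in all non-twisted types.

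In general the symmetry does not come from an equivalence of categories. We show that $\catO^w$ and $\catO^{w'}$ are equivalent exactly when an automorphism of the affine Dynkin diagram maps one cone of weights to the other.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\g$ be a finite-dimensional simple Lie algebra with Weyl group $W$, and let $\Uqb$ be the Borel subalgebra of its non-twisted quantum affine algebra. The category $\catO$ of Hernandez and Jimbo \cite{HJ} consists of $\Uqb$-modules whose weights lie in finitely many translates of the negative cone $\Lambda_-$. The choice of this cone breaks the Weyl group symmetry that finite-dimensional representations enjoy. Nevertheless, E.~Frenkel and D.~Hernandez found an action of $W$ on $q$-characters, which permutes a family of completed rings indexed by $W$ \cite{FH1,FH2}.

K.~Wang attached a category $\catO^w$ to each of these rings, by replacing $\Lambda_-$ with $w\Lambda_-$ \cite{W}. The main theorem of \cite{W} states that the simple objects $L_w(\bpsi)$ of $\catO^w$ are indexed by tuples $\bpsi$ of rational functions. It does not determine their characters. These are the subject of Conjectures 3.14, 5.14, 5.18 and 6.2 of \cite{W}, which are checked there in special cases, and a link with the action of Frenkel and Hernandez is expected in \cite[Remark~4.9]{FH2} and \cite[Remark~6.6]{W}. Wang also leaves open whether $\catO^w$ is equivalent to $\catO$. The obstacle is that Lusztig's automorphisms do not preserve $\Uqb$.

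The case $w=e$ is now well understood. Using shuffle algebras, A.~Negu\c{t} factorized the simple $q$-characters of $\catO$ and computed their constant factor \cite{N1,N2}. Hernandez and Negu\c{t} identified the other factor with a $q$-character of a shifted quantum affine algebra \cite{HN}, which settles \cite[Conjecture~6.7]{W}. In simply-laced types, Kamnitzer, Labelle, Leroux-Lapierre, Pinet and Weekes showed that the Weyl translates of prefundamental $q$-characters come from simple modules of the shifted category $\catO$ \cite{KLLPW}. To our knowledge, the four conjectures above have remained open for general $w$.

In this article we treat all $w$ and all simple modules. Our main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}) is the formula
\[
\chi_q\bigl(L_w(T_w\bpsi)\bigr)=\Theta_w\bigl(\chi_q(L(\bpsi))\bigr),
\]
where $T_w$ is Chari's braid group action and $\Theta_w$ is the explicit operator of Frenkel and Hernandez. It turns Wang's classification into an isomorphism $K_0(\catO)\simeq K_0(\catO^w)$ of rings that preserves simple classes.

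We then classify the $w$-twisted simple modules $\Lsh_w(\bpsi)$ of shifted quantum affine algebras, and we prove (Theorem~\ref{thm:shifted})
\[
\chi_q(L_w(\bpsi))=\chi_q(\Lsh_w(\bpsi))\prod_{\alpha\in\Phi_+}(1-e^{-\alpha_w})^{-\max(0,\alpha(\deg\bpsi))},
\]
where $\alpha_w$ is the one of $\pm\alpha$ that lies in $w\Phi_+$. For $w=e$ this is the finite type case of \cite{N1,N2,HN}, which we do not use. The four conjectures follow from these two formulas.

One would like to lift the ring isomorphism to an equivalence of categories. This is impossible for most $w$: we prove that $\catO^w$ is equivalent to $\catO$ if and only if $w$ permutes the simple roots together with the lowest root (Theorem~\ref{thm:equiv} and Corollary~\ref{cor:equiv}).

The proof of the main formula rests on positivity. We induce a $\Uqb$-module to a minimal parabolic subalgebra, twist it by a Lusztig automorphism, and restrict it back, in the spirit of twisting functors for Lie algebras \cite{AS}. This shows that a simple reflection and its inverse are both positive on simple classes, up to a geometric series. Hence they send simple classes to simple classes, up to a power series in one root. Along a reduced expression of the longest element every positive root occurs once, and duality then forces all these series to be $1$.

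The sections are arranged as follows.

Section~\ref{sec:prelim} fixes notation and collects the known results that we use.

Section~\ref{sec:weyl} realizes the operators of Frenkel and Hernandez on modules and proves the main formula.

Section~\ref{sec:shifted} treats shifted quantum affine algebras and the factorization of $q$-characters.

Section~\ref{sec:limits} proves that Wang's inductive limits are simple and that the projected limits exist (Theorem~\ref{thm:limits}).

Section~\ref{sec:equiv} classifies the categories $\catO^w$ up to equivalence.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum affine algebras}
We mostly keep the notation of \cite{W}. The finite and affine Dynkin diagrams have vertex sets $I$ and $\hat I=I\sqcup\{0\}$. The Cartan matrix $(C_{ij})_{i,j\in\hat I}$ satisfies $d_iC_{ij}=(\alpha_i,\alpha_j)$, where $\alpha_0$ is the lowest root of $\g$. Up to a scalar, the only linear relation among the $\alpha_j$ ($j\in\hat I$) is $\sum a_j\alpha_j=0$, with all $a_j>0$ and $a_0=1$. We write $\Phi_+$ for the positive roots, $\Lambda$ for the root lattice, $\Lambda_-=-\sum_{i\in I}\Z_{\ge0}\alpha_i$, and $w_0$ for the longest element of $W$.

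Let $q\in\Ci^*$ be not a root of unity, and $q_i=q^{d_i}$. The quantum loop algebra $\U$ has Chevalley generators $e_j,f_j,k_j^{\pm1}$ ($j\in\hat I$), with $\prod k_j^{a_j}=1$, and Drinfeld generators $x^\pm_{i,r}$, $\phi^\pm_{i,m}$ ($i\in I$). Its Hopf subalgebra $\Uqb$ is generated by the $e_j$ and $k_j^{\pm1}$, subject to the quantum Weyl and Serre relations. Write
\[
\phi_j(u)=\phi_j^+(u)=\sum_{m\ge0}\phi^+_{j,m}u^m=k_j\exp\Bigl(\sum_{m\geq1}p_{j,m}\frac{u^m}{m}\Bigr),
\]
and let $\cH$ be the commutative algebra generated by the $k_j^{\pm1}$ and $p_{j,m}$. Then $\Uqb$ contains $\cH$, the $x^+_{i,r}$ with $r\ge0$, and the $x^-_{i,r}$ with $r\ge1$. We have
\begin{align}
[p_{j,m},x^\pm_{i,r}]&=\pm\bigl(q^{m(\alpha_i,\alpha_j)}-q^{-m(\alpha_i,\alpha_j)}\bigr)x^\pm_{i,r+m},\label{eq:px}\\
[x^+_{i,r},x^-_{j,s}]&=\delta_{ij}\,\frac{\phi^+_{i,r+s}-\phi^-_{i,r+s}}{q_i-q_i^{-1}}.\label{eq:xx}
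\end{align}
For $b\in\Ci^*$, the automorphism of $\Uqb$ that multiplies $e_0$ by $b$ and fixes the other generators sends $\phi_j(u)$ to $\phi_j(bu)$. We call it the \emph{shift} by $b$.

\subsection{Representations and characters}
Let $\fr$ be the group of $I$-tuples $\bpsi=(\psi_j(u))$ of rational functions that are regular and non-zero at $0$. The constant tuples are written $e^\lambda$, where $\lambda$ runs over the group $\ft\simeq(\Ci^*)^I$, written additively. This group contains the weight lattice, through $e^{\omega_i}=(q_j^{\delta_{ij}})_j$, and carries an action of $W$. Define $\wt\bpsi\in\ft$ by $\bpsi(0)=e^{\wt\bpsi}$, and let $\deg\bpsi$ be the coweight $\mu$ with $\alpha_j(\mu)=\deg\psi_j$.

Modulo constants, $\fr$ is freely generated by the tuples $\bpsi_{i,a}$ with entry $1-au$ at $i$ and $1$ elsewhere. Put
\[
Y_{i,a}=e^{\omega_i}\frac{\bpsi_{i,aq_i^{-1}}}{\bpsi_{i,aq_i}},\qquad A_{i,a}=(g_{ij}(au))_{j\in I},\qquad g_{ij}(z)=q^{(\alpha_i,\alpha_j)}\frac{1-q^{-(\alpha_i,\alpha_j)}z}{1-q^{(\alpha_i,\alpha_j)}z}.
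\]
The $A_{i,a}$ generate a subgroup $\fa\subset\fr$ of elements of degree $0$. They are multiplicatively independent modulo constants \cite{FM}, so $\fa$ contains no constant other than $1$.

A module over an algebra containing $\cH$ is \emph{$w$-bounded} if it is a direct sum of finite-dimensional weight spaces for the $k_j$, and its weights lie in a finite union of cones $\lambda+w\Lambda_-$. Its $l$-weights are the joint eigenvalues of the $\phi_j(u)$. Its $q$-character $\chi_q$ is the formal sum of the $l$-weights, counted with the dimensions of the generalized eigenspaces. The usual character $\chi$ is obtained by the substitution $\bpsi\mapsto e^{\wt\bpsi}$. The category $\catO^w$ consists of the $w$-bounded $\Uqb$-modules, and $\catO=\catO^e$.

\begin{theorem}[{\cite[Lemma~5.4, Proposition~5.9, Theorem~5.11]{W}}]\label{thm:wang}
The $l$-weights of objects of $\catO^w$ belong to $\fr$. The simple objects of $\catO^w$ are pairwise non-isomorphic modules $L_w(\bpsi)$, $\bpsi\in\fr$. The weights of $L_w(\bpsi)$ lie in $\wt\bpsi+w\Lambda_-$, and its space of weight $\wt\bpsi$ is a line of $l$-weight $\bpsi$.
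\end{theorem}

We write $L(\bpsi)=L_e(\bpsi)$. Let $\E^w$ be the ring of formal sums $\sum n_\bpsi\bpsi$, $n_\bpsi\in\Z$, with weights in a finite union of cones $\lambda+w\Lambda_-$ and finitely many terms of each weight. Infinite sums in $\E^w$ are understood to be locally finite in the same sense. A map is \emph{continuous} if it commutes with such sums. Inequalities between series are coefficientwise.

By Theorem~\ref{thm:wang}, the $\chi_q(L_w(\bpsi))$ form a topological basis of $\E^w$. We call an element \emph{effective} if its coefficients in this basis are non-negative. For $V\in\catO^w$ and $\lambda\in\ft$, there is a finite filtration of $V$ whose layers are simple or have no weight in $\lambda-w\Lambda_-$, exactly as in \cite[\S9.6]{K}. So $\chi_q(V)$ is effective, and its coefficients are the composition multiplicities. Moreover, $\Delta\phi_j(u)-\phi_j(u)\otimes\phi_j(u)$ is strictly triangular for the weight grading \cite{D}, so $\chi_q$ is multiplicative. Thus $\chi_q$ identifies the completed Grothendieck ring $K_0(\catO^w)$ with $\E^w$.

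\subsection{Braid group actions}
The braid group acts on $\fr$ by group automorphisms \cite{C,FH2}. With the convention of \cite[Definition~3.2]{W}, we have $T_ie^\lambda=e^{s_i\lambda}$, $T_i\bpsi_{j,a}=\bpsi_{j,a}$ for $j\ne i$, and
\begin{equation}\label{eq:T}
T_i^{\pm1}\bpsi_{i,a}=\bpsi_{i,aq_i^{\pm2}}^{-1}\prod_{j\in I\setminus\{i\}}\ \prod_{s=1}^{-C_{ij}}\bpsi_{j,aq_i^{\pm(C_{ij}+2s)}}.
\end{equation}
This action commutes with shifts, preserves $\fa$, and induces the action of $W$ on weights and on degrees.

Define $\bar j$ by $w_0\alpha_j=-\alpha_{\bar j}$. There is a power $\kappa$ of $q$, independent of $j$, with $T_{w_0}Y_{j,a}=Y^{-1}_{\bar j,a\kappa}$ \cite{C,FM}. Hence $T_{w_0}(\bpsi_{j,a})\bpsi_{\bar j,a\kappa}$ is invariant under the shift by $q_j^2$. It has weight $0$, so
\begin{equation}\label{eq:w0}
T_{w_0}\bpsi_{j,a}=\bpsi^{-1}_{\bar j,a\kappa}.
\end{equation}

\begin{lemma}\label{lem:dual}
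For every $\bpsi\in\fr$, we have $\chi(L_{w_0}(T_{w_0}\bpsi))=w_0\,\chi(L(\bpsi))$.
\end{lemma}
\begin{proof}
Put $\bar\bpsi=(\psi_{\bar j})_j$. Shifts do not change usual characters, so we may ignore them. By \eqref{eq:w0}, $T_{w_0}\bpsi$ is a shift of $\bar\bpsi^{-1}$. The module $L_{w_0}(\bar\bpsi^{-1})$ is the graded dual of $L(\bar\bpsi)$ \cite[Section~3]{HJ}. Up to a shift, $L(\bar\bpsi)$ is the pull-back of $L(\bpsi)$ by the diagram automorphism $j\mapsto\bar j$. Duality acts on weights by $-1$, and this automorphism acts by $-w_0$.
\end{proof}

We write $\LT_j$ for Lusztig's automorphism $T''_{j,-1}$ of $\U$ \cite{L}, which is the one used in \cite{B1,B2}. Fix $i\in I$, and let $\cP_i$ be the subalgebra generated by $\Uqb$ and $f_i$. The defining formulas show that $\LT_i(\cP_i)\subset\cP_i$ and that $\LT_i$ acts on weights by $s_i$. If $V$ is a finite-dimensional $\U$-module of type $1$, then $\LT_i^*V\simeq V$ \cite[37.1.2]{L}.

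The $x^\pm_{i,r}$ and $k_i^{\pm1}$ generate a copy $\U_i$ of the quantum loop algebra of $\sltwo$ with parameter $q_i$, whose Borel subalgebra lies in $\Uqb$. Let $\tau$ be its diagram automorphism, which exchanges the nodes $0$ and $1$. For $j\ne i$ in $I$, put
\[
\tilde p_{j,m}=p_{j,m}-\frac{q^{m(\alpha_i,\alpha_j)}-q^{-m(\alpha_i,\alpha_j)}}{q_i^{2m}-q_i^{-2m}}\,p_{i,m}.
\]
By \eqref{eq:px}, these elements commute with $\U_i$.

\begin{lemma}\label{lem:lusztig}
We have $\LT_i\phi_i(u)=\tau\phi_i(u)$ and $\LT_i\tilde p_{j,m}=\tilde p_{j,m}$.
\end{lemma}
\begin{proof}
By \cite[Sections~3 and~4]{B1}, $\LT_i$ restricts on $\U_i$ to the automorphism $\LT_1$ for $\sltwo$, and the translation $\tau\LT_1$ fixes $\phi_i(u)$. This gives the first formula.

For the second, we may work in the quantum affine algebra over $\mathbb Q(q)$ and then specialize. On an integrable module, $\LT_i$ is conjugation by an operator built from $e_i$, $f_i$ and $k_i$ \cite[37.1.2]{L}. This operator commutes with $\tilde p_{j,m}$. So $\LT_i\tilde p_{j,m}-\tilde p_{j,m}$ kills all integrable modules, and therefore vanishes \cite[3.5.4]{L}.
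\end{proof}

\section{Weyl group symmetry of simple modules}\label{sec:weyl}

We first recall the operators of Frenkel and Hernandez and show that they describe twisting by $\LT_i$. We then combine this with induction to determine the images of simple $q$-characters.

\subsection{The operators \texorpdfstring{$\Theta_i$}{Theta}}
Given $i\in I$ and $w\in W$, let $\epsilon=1$ if $l(s_iw)>l(w)$, and $\epsilon=-1$ otherwise. Then $\epsilon\alpha_i\in w\Phi_+$ and $T_{s_iw}=T_i^\epsilon T_w$.

\begin{definition}
Let $\Theta_i:\E^w\to\E^{s_iw}$ be the continuous ring homomorphism with $\Theta_i(e^\lambda)=e^{s_i\lambda}$, $\Theta_i(\bpsi_{j,a})=\bpsi_{j,a}$ for $j\ne i$, and
\begin{equation}\label{eq:Theta}
\Theta_i(\bpsi_{i,a})=(1-e^{\epsilon\alpha_i})\,T_i^\epsilon(\bpsi_{i,a})\sum_{n\ge0}\ \prod_{s=1}^nA^{\epsilon}_{i,aq_i^{2\epsilon s}}.
\end{equation}
Let $\Theta_i^\circ$ be defined in the same way, without the factor $1-e^{\epsilon\alpha_i}$.
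\end{definition}

These are the operators of \cite{FH1} and \cite[Section~3.6]{FH2}, normalized so that $\chi\circ\Theta_i=s_i\circ\chi$. For $\bpsi\in\fr$, we have
\begin{equation}\label{eq:circ}
\Theta_i(\bpsi)=(1-e^{\epsilon\alpha_i})^{\alpha_i(\deg\bpsi)}\,\Theta_i^\circ(\bpsi),
\end{equation}
and $\Theta_i^\circ(\bpsi)$ is $T_i^\epsilon\bpsi$ times a power series in the $A_{i,b}^\epsilon$ with constant term $1$. Since $\epsilon\alpha_i\in s_iw\Lambda_-$, both maps are well defined on infinite sums.

\begin{lemma}\label{lem:rankone}
Let $\g=\sltwo$ and $V\in\catO^w$. Then $\chi_q(\tau^*V)=\Theta_1(\chi_q(V))$.
\end{lemma}
\begin{proof}
We omit the index $1$. As $\tau$ is a Hopf automorphism of $\Uqb$, the functor $\tau^*$ induces a continuous ring isomorphism $\theta:\E^w\to\E^{sw}$. It satisfies $\theta(e^\lambda)=e^{-\lambda}$ and $\chi\circ\theta=s\circ\chi$. It commutes with shifts, because rescaling $e_0$ and rescaling $e_1$ have the same effect on $\cH$. It remains to compute $Q_a=\theta(\bpsi_a)$, which we do by the classical Wronskian argument.

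Put $t=q^{2\epsilon}$ and $x=e^{\epsilon\alpha}$. A two-dimensional simple $\U$-module has $q$-character
\[
Y_{aq^{-1}}+Y_{aq}^{-1}=(e^{\epsilon\omega}\bpsi_{a/t}+e^{-\epsilon\omega}\bpsi_{at})/\bpsi_a.
\]
This element is fixed by $\theta$, by Lemma~\ref{lem:lusztig} and the invariance of finite-dimensional modules under $\LT_1$. After clearing denominators, this says that
\[
D_a=\bpsi_{at}Q_a-x\bpsi_aQ_{at}
\]
satisfies $D_{a/t}=D_a$. So $D_a$ is invariant under the shift by $t$. A non-constant $l$-weight has an infinite orbit under this shift, whereas $D_a$ has finitely many terms of each weight. Hence $D_a$ involves only constants, and $D_a=\chi(D_a)=1-x$. Therefore
\[
\frac{Q_a}{\bpsi_a}=\frac{1-x}{\bpsi_a\bpsi_{at}}+x\frac{Q_{at}}{\bpsi_{at}}=(1-x)\sum_{n\ge0}\frac{x^n}{\bpsi_{at^n}\bpsi_{at^{n+1}}}.
\]
The iteration converges because all $Q_b$ have the same set of weights. Since $A_b^\epsilon=x\bpsi_{b/t}/\bpsi_{bt}$, this is \eqref{eq:Theta}.
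\end{proof}

\begin{proposition}\label{prop:twist}
Let $\g$ be arbitrary.
\begin{enumerate}
\item The maps $\Theta_i:\E^w\to\E^{s_iw}$ and $\Theta_i:\E^{s_iw}\to\E^w$ are mutually inverse.
\item If $M$ is a $w$-bounded $\cP_i$-module, then $\LT_i^*M$ is $s_iw$-bounded and $\chi_q(\LT_i^*M)=\Theta_i(\chi_q(M))$.
\end{enumerate}
\end{proposition}
\begin{proof}
Call the \emph{type} of $\bpsi$ the pair $(\lambda,\zeta)$, where $\lambda$ is the class of $\wt\bpsi$ modulo $\Z\alpha_i$ and $\zeta$ is the family of values of the $\tilde p_{j,m}$ on $\bpsi$. An $l$-weight is determined by its type and its $i$-th component.

The value of $p_{j,m}$ on $\bpsi_{k,a}$ is $-\delta_{jk}a^m$. By \eqref{eq:T} and the definition of $A_{i,b}$, the $\tilde p_{j,m}$ therefore vanish on $A_{i,b}$ and on $T_i^{\pm1}(\bpsi)/\bpsi$. Thus $\Theta_i$ sends a monomial of type $(\lambda,\zeta)$ to a series of monomials of type $(s_i\lambda,\zeta)$. Taking $i$-th components turns $\Theta_i$ into the operator for $\sltwo$ with parameter $q_i$. So (1) follows from Lemma~\ref{lem:rankone} and $\tau^2=1$.

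For (2), decompose $M$ into the subspaces $M_{\lambda,\zeta}$ of fixed type. Each is stable under the Borel subalgebra of $\U_i$, and lies in the category for $\sltwo$ given by the sign $\epsilon$. By Lemma~\ref{lem:lusztig}, in $\LT_i^*M$ this subspace has type $(s_i\lambda,\zeta)$, and $\phi_i(u)$ acts on it as on $\tau^*M_{\lambda,\zeta}$. Now apply Lemma~\ref{lem:rankone}.
\end{proof}

\subsection{Induction}
Let $\cH\subset R\subset R'$ be $\Lambda$-graded subalgebras of $\U$. We call $R'$ an \emph{elementary extension} of $R$, of root $\beta$, if there are an element $E\in R'$ whose degree is a root $\beta$ of $\g$, and an automorphism $\sigma$ of $R$, such that
\[
R'=\bigoplus_{n\ge0}E^nR,\qquad yE-E\sigma(y)\in R\quad(y\in R),\qquad\sigma\phi_j(u)=q^{(\alpha_j,\beta)}\phi_j(u).
\]
For a root $\beta$, let $\beta_w$ denote the one of $\pm\beta$ that lies in $w\Phi_+$.

\begin{lemma}\label{lem:ind}
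In this situation, every $w$-bounded $R$-module $M$ is an $R$-subquotient of a $w$-bounded $R'$-module $M'$ with $\chi_q(M')=\chi_q(M)/(1-e^{-\beta_w})$.
\end{lemma}
\begin{proof}
The spaces $R'_n=\bigoplus_{s\le n}E^sR=\bigoplus_{s\le n}RE^s$ are $R$-bimodules.

If $\beta=-\beta_w$, take $M'=R'\otimes_RM$. It is filtered by the $R$-submodules $R'_n\otimes_RM$. The $n$-th layer is the pull-back of $M$ by $\sigma^n$, whose $q$-character is $e^{n\beta}\chi_q(M)$.

If $\beta=\beta_w$, let $M'$ be the sum of the weight spaces of $\operatorname{Hom}_R(R',M)$, on which $R'$ acts by $(yf)(z)=f(zy)$. A function $f$ of weight $\lambda$ is the same as a sequence of vectors $f(E^n)\in M_{\lambda+n\beta}$, and these spaces vanish for large $n$. Filter $M'$ by the $R$-submodules of functions vanishing on $R'_{n-1}$. The $n$-th layer is the pull-back of $M$ by $\sigma^{-n}$, whose $q$-character is $e^{-n\beta}\chi_q(M)$.
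\end{proof}

\begin{proposition}\label{prop:positive}
If $\xi\in\E^w$ is effective, then $\Theta_i(\xi)/(1-e^{\epsilon\alpha_i})\in\E^{s_iw}$ is effective.
\end{proposition}
\begin{proof}
The algebra $\cP_i$ is an elementary extension of $\Uqb$, with $E=f_i$. Indeed, $\cP_i=\bigoplus f_i^n\,\Uqb$ by the triangular decomposition, and both $[e_j,f_i]$ and $[p_{j,m},f_i]$ lie in $\Uqb$. So $\sigma$ fixes the $e_j$ and $p_{j,m}$ and rescales the $k_j$.

By continuity we may assume $\xi=\chi_q(M)$ with $M\in\catO^w$. Lemma~\ref{lem:ind} gives a $\cP_i$-module $M'$ with $q$-character $\xi/(1-e^{-\epsilon\alpha_i})$. By Proposition~\ref{prop:twist}, the element in question is the $q$-character of $\LT_i^*M'$, restricted to $\Uqb$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For all $w\in W$, $i\in I$ and $\bpsi\in\fr$,
\[
\Theta_i\bigl(\chi_q(L_w(T_w\bpsi))\bigr)=\chi_q\bigl(L_{s_iw}(T_{s_iw}\bpsi)\bigr).
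\]
\end{theorem}
\begin{proof}
Write $[\bpsi]_w=\chi_q(L_w(\bpsi))$, so that $[e^\lambda\bpsi]_w=e^\lambda[\bpsi]_w$.

\emph{Step 1: the formula holds up to a power series in one root.} Put $w'=s_iw$ and $x=e^{-\epsilon\alpha_i}$. Define $D:\E^w\to\E^{w'}$ and $D':\E^{w'}\to\E^w$ by
\[
D\xi=\frac{\Theta_i(\xi)}{1-x^{-1}},\qquad D'\xi=\frac{\Theta_i(\xi)}{1-x}.
\]
Both preserve effective elements, by Proposition~\ref{prop:positive}. By Proposition~\ref{prop:twist}(1),
\begin{equation}\label{eq:DD}
D'D[\bpsi]_w=\frac{[\bpsi]_w}{(1-x)^2}=\sum_{n\ge0}(n+1)[x^n\bpsi]_w.
\end{equation}
Suppose that $[\bpsi']_{w'}$ occurs in $D[\bpsi]_w$. The leading monomial of $D'[\bpsi']_{w'}$ is $T_i^{-\epsilon}\bpsi'$, so $[T_i^{-\epsilon}\bpsi']_w$ occurs in $D'[\bpsi']_{w'}$. All coefficients are non-negative, so this class also occurs in \eqref{eq:DD}. Hence $\bpsi'=x^{-n}T_i^\epsilon\bpsi$ for some $n\ge0$. Comparing leading monomials, we obtain
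\begin{equation}\label{eq:f}
\Theta_i[\bpsi]_w=f(e^{\epsilon\alpha_i})\,[T_i^\epsilon\bpsi]_{s_iw}
\end{equation}
for a series $f\in1+z\Z[[z]]$ depending on $w$, $i$ and $\bpsi$.

\emph{Step 2: the series equals $1$.} By Proposition~\ref{prop:twist}(1), we may assume $l(s_iw)>l(w)$. Choose a chain $e=v_0,v_1,\dots,v_N=w_0$ with $v_r=s_{i_r}v_{r-1}$ and $l(v_r)=r$, in which $w$ and $s_iw$ are consecutive. The roots $\beta_r=v_{r-1}^{-1}\alpha_{i_r}$ run once through $\Phi_+$. Put
\[
\chi_r=v_r^{-1}\chi\bigl(L_{v_r}(T_{v_r}\bpsi)\bigr)\in e^{\wt\bpsi}\,\Z[[e^{-\alpha_j}]]_{j\in I}.
\]
Let $f_r$ be the series in \eqref{eq:f} for $v_{r-1}$, $i_r$ and $T_{v_{r-1}}\bpsi$. Taking usual characters and applying $v_r^{-1}$ gives $\chi_{r-1}=f_r(e^{-\beta_r})\chi_r$. By Lemma~\ref{lem:dual}, $\chi_0=\chi_N$. Therefore
\[
\sum_{r=1}^N\log f_r(e^{-\beta_r})=0.
\]
Distinct positive roots are not proportional, so the summands have disjoint supports. Thus every $f_r$ equals $1$.
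\end{proof}

\begin{corollary}\label{cor:main}
For $w=s_{i_1}\cdots s_{i_r}$, the composite $\Theta_w=\Theta_{i_1}\cdots\Theta_{i_r}:\E^e\to\E^w$ depends only on $w$. It is a ring isomorphism $K_0(\catO)\simeq K_0(\catO^w)$ that sends $[L(\bpsi)]$ to $[L_w(T_w\bpsi)]$. In particular,
\begin{gather*}
\chi(L_w(\bpsi))=w\,\chi(L(T_w^{-1}\bpsi)),\\
[L_w(T_w\bpsi)\otimes L_w(T_w\bpsi'):L_w(T_w\bpsi'')]=[L(\bpsi)\otimes L(\bpsi'):L(\bpsi'')].
\end{gather*}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} determines $\Theta_w$ on a topological basis, and $\chi\circ\Theta_w=w\circ\chi$.
\end{proof}

The first equality is \cite[Conjecture~5.14]{W}. The independence of the expression of $w$ gives another proof of the Weyl group relations of \cite{FH1}.

\begin{example}
For $\g=\mathfrak{sl}_3$, we have
\[
\chi_q(L(\bpsi_{1,a}))=\frac{\bpsi_{1,a}}{(1-e^{-\alpha_1})(1-e^{-\alpha_1-\alpha_2})}.
\]
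Applying $\Theta_1$ yields
\[
\chi_q\bigl(L_{s_1}(\bpsi_{1,aq^2}^{-1}\bpsi_{2,aq})\bigr)=\frac{\bpsi_{1,aq^2}^{-1}\bpsi_{2,aq}}{1-e^{-\alpha_2}}\sum_{n\ge0}A_{1,aq^2}A_{1,aq^4}\cdots A_{1,aq^{2n}}.
\]
\end{example}

\section{Shifted quantum affine algebras and factorization}\label{sec:shifted}

Here we compare $\catO^w$ with its analogue for shifted algebras, by restricting both to a common subalgebra.

\subsection{Shifted algebras}
For a coweight $\mu$, the shifted quantum affine algebra $\U^\mu$ \cite{FT,H} has the Drinfeld presentation of $\U$ with one change: the series $\phi_j^-(u)$ is now $\sum_{m\le\alpha_j(\mu)}\phi^-_{j,m}u^m$, and its leading coefficient is only required to be invertible. If $S$ denotes the index shift $x^\pm_{i,r}\mapsto x^\pm_{i,r+1}$, the relations between $\phi_j^+$, $\phi_j^-$ and $x_i^\pm$ read
\begin{equation}\label{eq:g}
\phi_j(u)\,x^\pm_{i,r}\,\phi_j(u)^{-1}=g_{ij}(uS)^{\pm1}x^\pm_{i,r},
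\end{equation}
expanded at $u=0$ for $\phi_j^+$ and at $u=\infty$ for $\phi_j^-$. We use two known facts.
\begin{itemize}
\item The algebra $\U^\mu$ has a triangular decomposition, in which the subalgebras generated by the $x^+_{i,r}$ and by the $x^-_{i,r}$ do not depend on $\mu$ \cite[Proposition~5.1]{FT}.
\item If $\mu$ is antidominant, there is an embedding $\Uqb\to\U^\mu$ that is the identity on $\cH$ \cite[Section~3]{H}.
\end{itemize}

The next lemma is standard, and we include the argument.

\begin{lemma}\label{lem:tail}
Let $M$ be a $w$-bounded $\U^\mu$-module.
\begin{enumerate}
\item A subspace stable under $\cH$ and under the $x^\pm_{i,r}$ for all large $r$ is a submodule.
\item If $M$ is simple, its $l$-weights lie in one coset $\bpsi\fa\subset\fr$, and $\deg\bpsi=\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a weight $\lambda$, an index $i$ and a sign. The restrictions of the $x^\pm_{i,r}$ ($r\in\Z$) to $M_\lambda$ span a finite-dimensional space $X$. By \eqref{eq:px}, a multiple of $\operatorname{ad}p_{i,1}$ acts on $X$ as $S$. This operator is surjective, hence invertible. So $X$ is spanned by the $x^\pm_{i,r}$ with $r$ large. Together with \eqref{eq:xx}, this proves (1).

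By \eqref{eq:px}, the generalized eigenspace of $S$ on $X$ with eigenvalue $b\in\Ci^*$ multiplies $l$-weights by $A_{i,b}^{\pm1}$. So the $l$-weight spaces belonging to one coset of $\fa$ span a submodule. Finally, by \eqref{eq:xx}, the sequence $\phi^+_{i,m}-\phi^-_{i,m}$ ($m\in\Z$) satisfies a linear recurrence on $M_\lambda$. Hence $\phi_i^+(u)$ and $\phi_i^-(u)$ expand the same rational function, whose eigenvalues have degree $\alpha_i(\mu)$.
\end{proof}

\begin{lemma}\label{lem:N}
For each $\mu$ there is a chain of subalgebras $\Uqb=N_0\supset N_1\supset\dots\supset N_p=N$ with the following properties.
\begin{enumerate}
\item Each $N_{r-1}$ is an elementary extension of $N_r$.
\item The algebra $N$ contains $\cH$ and the $x^\pm_{i,r}$ for all large $r$.
\item There is a homomorphism $N\to\U^\mu$ that is the identity on these elements.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Beck's convex basis \cite{B2}. Take a reduced expression $s_{j_1}\cdots s_{j_d}$ of the translation by $2\sum_i\omega_i^\vee$, and extend $(j_r)$ periodically to $r\in\Z$. The real root vectors are
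\[
E_r=\LT_{j_1}\cdots\LT_{j_{r-1}}(e_{j_r})\quad(r\ge1),\qquad E_r=\LT_{j_0}^{-1}\cdots\LT_{j_{r+1}}^{-1}(e_{j_r})\quad(r\le0).
\]
Up to scalars and factors $k_i$, they include the $x^+_{i,r}$ ($r\ge0$) and the $x^-_{i,r}$ ($r\ge1$). The imaginary root vectors are multiples of the $p_{j,m}$. Order the root vectors by
\[
E_0<E_{-1}<\dots<(\text{imaginary root vectors})<\dots<E_2<E_1.
\]
The ordered monomials form a basis of $\Uqb$ over $\Ci[k_j^{\pm1}]$. For root vectors $E>E'$ of degrees $\beta,\beta'$, the element $EE'-q^{\pm(\beta,\beta')}E'E$ (with a fixed sign) is a combination of ordered monomials in root vectors strictly between them.

Let $N_r$ be the subalgebra generated by $\cH$ and the $E_s$ with $s\notin\{1,\dots,r\}$. By the straightening rule, it is spanned by the ordered monomials in these generators. The same rule shows that $N_{r-1}$ is an elementary extension of $N_r$ with $E=E_r$, where $\sigma$ rescales the $k_j$ and the real root vectors and fixes the $p_{j,m}$. This proves (1), and (2) holds for every $p$.

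For (3), choose $n\ge1$ with $2n>\alpha_j(\mu)$ for all $j\in I$, and let $p=nd$. The automorphism $\LT=\LT_{j_1}\cdots\LT_{j_d}$ fixes $\cH$ and sends $x^\pm_{i,r}$ to $x^\pm_{i,r\mp2}$ \cite{B1}. We have $E_{r+d}=\LT E_r$ for $r\ge1$ and $E_r=\LT E_{r-d}$ for $r\le0$. Hence $N\subset\Uqb\cap\LT^n(\Uqb)$.

Let $X_s^\pm$ be the algebra generated by the $x^\pm_{i,r}$ with $r\ge s$. Then $X_0^-\cH X_0^+$ is a subalgebra, and it contains $\Uqb$, since $e_0$ is a polynomial in the $x^-_{i,0}$, $x^-_{i,1}$ and $k_i^{\pm1}$. So $\LT^n(\Uqb)\subset X^-_{2n}\cH X^+_{-2n}$. The triangular decomposition of $\U$ now gives $N\subset X^-_{2n}\cH X_0^+$.

Products in $X^-_{2n}\cH X_0^+$ are reordered using \eqref{eq:g} for $\phi^+$, and \eqref{eq:xx} with $r+s\ge2n$. In this range $\phi^-_{i,r+s}$ vanishes both in $\U$ and in $\U^\mu$. By the triangular decompositions, $X^-_{2n}\cH X_0^+$ is therefore a subalgebra of both, with the same product.
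\end{proof}

\subsection{Classification and factorization}
Put
\[
c_w^\mu=\prod_{\alpha\in\Phi_+}(1-e^{-\alpha_w})^{-\max(0,\alpha(\mu))}\in\E^w.
\]

\begin{theorem}\label{thm:shifted}
Let $w\in W$ and let $\mu$ be a coweight.
\begin{enumerate}
\item For each $\bpsi\in\fr$ of degree $\mu$, there is a unique simple $w$-bounded $\U^\mu$-module $\Lsh_w(\bpsi)$ whose weights lie in $\wt\bpsi+w\Lambda_-$ and whose space of weight $\wt\bpsi$ is a line of $l$-weight $\bpsi$. Every simple $w$-bounded $\U^\mu$-module is of this form.
\item The series $\chi_q(\Lsh_w(\bpsi))$ is supported on $\bpsi\fa$, and
\[
\chi_q(L_w(\bpsi))=c_w^\mu\,\chi_q(\Lsh_w(\bpsi)).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Existence.} Let $V=L_w(\bpsi)$, and let $v$ span its space of weight $\wt\bpsi$. On each weight space of $V$, the sequence $x^\pm_{i,r}$ ($r\ge1$) is linearly recurrent, by \eqref{eq:px}. So for large $r$ it agrees with a unique exponential polynomial
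\[
\hat x^\pm_{i,r}=\sum_{b\in\Ci^*}b^rP_b(r)\qquad(r\in\Z),
\]
where the sum is finite and the $P_b$ are operator-valued polynomials. An exponential polynomial in several integer variables that vanishes when all variables are large vanishes identically. Hence the $\hat x^\pm_{i,r}$ satisfy the quadratic and Serre relations of Drinfeld's presentation, and \eqref{eq:g} for $\phi^+$.

By \eqref{eq:xx}, the sequence $\phi^+_{j,m}$ also agrees with an exponential polynomial for large $m$. So $\phi^+_j(u)$ is rational on each weight space. Let $\phi^-_j(u)$ be its expansion at $\infty$. By partial fractions, the exponential polynomial just mentioned is $\phi^+_{j,m}-\phi^-_{j,m}$. Thus \eqref{eq:xx} holds for the $\hat x^\pm_{i,r}$. The shift $S$ is invertible on the finite-dimensional span of the $\hat x^\pm_{i,r}$ on a weight space. So \eqref{eq:g} is an identity of rational functions of $u$, and it holds for $\phi^-$ as well.

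Let $M$ be the subspace generated from $v$ by the $\hat x^\pm_{i,r}$. Since $g_{ij}$ is regular and non-zero at $\infty$, formula \eqref{eq:g} shows that $M$ is stable under $\phi_j^\pm(u)$, and that $u^{-\alpha_j(\mu)}\phi_j(u)$ is regular and invertible at $\infty$ on $M$. So $M$ is a $\U^\mu$-module generated by its top weight space $\Ci v$. Its simple quotient has the required properties.

\emph{Uniqueness.} Let $M$ be any simple $w$-bounded $\U^\mu$-module, and let $\lambda$ be a maximal weight of $M$ for the order defined by $w\Lambda_-$. Take $N$ as in Lemma~\ref{lem:N}. By Lemma~\ref{lem:tail}(1), $M$ is a simple $N$-module. Applying Lemma~\ref{lem:ind} along the chain, we find $\widetilde M\in\catO^w$ that has $M$ as an $N$-subquotient, with $\chi_q(\widetilde M)=c\,\chi_q(M)$. Here $c$ is a finite product of series $(1-e^{-\beta})^{-1}$ with $\beta\in w\Phi_+$.

Choose a finite filtration of $\widetilde M$ whose layers are simple or do not have the weight $\lambda$. Then $M$ is an $N$-subquotient of a simple layer $L_w(\bpsi)$. The weight $\lambda$ is maximal in $\widetilde M$, so $\wt\bpsi=\lambda$. Hence $M$ has the properties in (1), and $\deg\bpsi=\mu$ by Lemma~\ref{lem:tail}(2).

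As $L_w(\bpsi)_\lambda$ is a line, $L_w(\bpsi)$ has only one simple $N$-subquotient with the weight $\lambda$. So $\bpsi$ determines $M$ as an $N$-module. An $N$-isomorphism between two such modules is $\U^\mu$-linear, by Lemma~\ref{lem:tail}(1) applied to its graph. This proves (1). We have also shown that
\[
\chi_q(M)\le\chi_q(L_w(\bpsi))\le c\,\chi_q(M).
\]
The series $\chi_q(M)$ is supported on $\bpsi\fa$, and $\fa$ contains no constant other than $1$. Therefore
\begin{equation}\label{eq:part}
\chi_q(\Lsh_w(\bpsi))\text{ is the part of }\chi_q(L_w(\bpsi))\text{ supported on }\bpsi\fa.
\end{equation}

\emph{Factorization.} Fix $\bpsi$ of degree $\mu$, and put
\[
\xi_w=\chi_q(L_w(T_w\bpsi))/c_w^{w\mu}\qquad(w\in W).
\]
By \eqref{eq:part}, it suffices to show that every $\xi_w$ is supported on $T_w(\bpsi)\fa$.

First let $w\mu$ be antidominant, so that $c_w^{w\mu}=1$. Then $\Lsh_w(T_w\bpsi)$ restricts to an object of $\catO^w$ that has $L_w(T_w\bpsi)$ as a subquotient. So the claim holds for this $w$.

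It remains to pass from $w$ to $s_iw$. For every coweight $\nu$,
\[
s_i(c_w^\nu)\,(1-e^{\epsilon\alpha_i})^{\alpha_i(\nu)}=c_{s_iw}^{s_i\nu}.
\]
Indeed, $s_i$ permutes $\Phi_+\setminus\{\alpha_i\}$, and for the root $\alpha_i$ the identity reduces to $-\max(0,n)+n=-\max(0,-n)$. If $\xi_w$ is supported on $T_w(\bpsi)\fa$, then all its monomials have degree $w\mu$. So Theorem~\ref{thm:main} and \eqref{eq:circ} give
\begin{equation}\label{eq:xi}
\xi_{s_iw}=\Theta_i^\circ(\xi_w),
\end{equation}
and this series is supported on $T_{s_iw}(\bpsi)\fa$.
\end{proof}

Part (2) proves \cite[Conjecture~5.18(3)]{W}, with an explicit constant part. For a general $\bpsi$, that statement has to be read with all spectral parameters allowed in the variables $A_{i,b}$. Formula \eqref{eq:xi} gives the Weyl group symmetry for shifted algebras.

\begin{corollary}\label{cor:shifted}
For all $w$, $i$ and $\bpsi$, we have $\Theta_i^\circ\bigl(\chi_q(\Lsh_w(\bpsi))\bigr)=\chi_q\bigl(\Lsh_{s_iw}(T_i^\epsilon\bpsi)\bigr)$.
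\end{corollary}

\subsection{Relation between \texorpdfstring{$L_w(\bpsi)$ and $L(\bpsi)$}{twisted and untwisted modules}}

\begin{corollary}\label{cor:same}
Let $\bP\in\fr$ be a tuple of polynomials, $\bpsi=T_w(\bP^{-1})$ and $\mu=\deg\bpsi$. Then $\Lsh_w(\bpsi)\simeq\Lsh_e(\bpsi)$. Moreover, $\chi_q(L(\bpsi))$ is obtained from $\chi_q(L_w(\bpsi))=c^\mu_w\,\chi_q(\Lsh_w(\bpsi))$ by substituting $e^\alpha\mapsto e^{-\alpha}$ in the factor $c_w^\mu$.
\end{corollary}
\begin{proof}
Put $v=w_0w^{-1}$, so that $l(v)+l(w)=l(w_0)$. By \eqref{eq:w0}, $\bP'=T_v\bpsi=T_{w_0}(\bP^{-1})$ is a tuple of polynomials. Setting $x^\pm_{i,r}=0$ and $\phi^\pm(u)=\bP'$ defines a one-dimensional module over a shifted algebra. Hence
\[
\chi_q(\Lsh_v(\bP'))=\bP'=\chi_q(\Lsh_{w_0}(\bP')).
\]
Take a reduced expression $v=s_{i_1}\cdots s_{i_r}$, and apply $\Theta^\circ_{i_1},\dots,\Theta^\circ_{i_r}$ in this order. This leads from $\E^v$ to $\E^e$, and from $\E^{w_0}$ to $\E^w$. In both cases every sign $\epsilon$ is $-1$, so the same substitutions are made and the same formal series results. By Corollary~\ref{cor:shifted}, $\chi_q(\Lsh_e(\bpsi))=\chi_q(\Lsh_w(\bpsi))$. The two modules are then isomorphic, by Theorem~\ref{thm:shifted}(1).

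Finally, $\mu=-w(\deg\bP)$ with $\deg\bP$ dominant. So if $\alpha\in\Phi_+$ and $\alpha(\mu)>0$, then $\alpha_w=-\alpha$. The substitution therefore turns $c_w^\mu$ into $c_e^\mu$.
\end{proof}

\begin{remark}
For $\bP=\bpsi_{i,a}$, the modules $L(\bpsi)$ are those considered in \cite[Conjecture~4.8]{FH2}. In simply-laced types, the $q$-characters of their shifted versions were determined in \cite{KLLPW} by a different method.
\end{remark}

\section{Limits of \texorpdfstring{$q$}{q}-characters}\label{sec:limits}

We now turn to the limits constructed in \cite[Sections~3 and~4]{W}. Fix $i\in I$, $a\in\Ci^*$, and a monomial $m$ in the $Y_{j,aq^n}$. Put
\[
M_k=Y_{i,aq_i^{-2k+1}}\cdots Y_{i,aq_i^{-1}}=e^{k\omega_i}\bpsi_{i,aq_i^{-2k}}\bpsi_{i,a}^{-1},\qquad\bpsi=\bpsi_{i,a}^{-1}m.
\]
The modules $L(M_km)$ are restrictions of finite-dimensional simple $\U$-modules \cite{HJ}.

In \cite[Theorem~4.7]{W}, an inductive limit of the spaces $L(M_km)$ is made into a $\Uqb$-module $V_\infty^w(m)$. Its weights lie in $w(\wt\bpsi)+w\Lambda_-$, and its space of weight $w(\wt\bpsi)$ is a line of $l$-weight $T_w\bpsi$. By construction,
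\begin{equation}\label{eq:dim}
\dim V^w_\infty(m)_{w\lambda}=\lim_{k\to\infty}\dim L(M_km)_{\lambda+k\omega_i}.
\end{equation}

Let $\CA_w\subset\E^w$ be the ring of series in monomials in the $e^{\pm\alpha_j}$ and $A^{\pm1}_{j,aq^n}$ with weights in $w\Lambda_-$. A sequence in $\CA_w$ converges if its component of each weight is eventually constant. For $R\in\Z$, let $\pi_R$ be the continuous ring endomorphism that replaces $A_{j,aq^n}$ by $e^{\alpha_j}$ when $n<R$ and fixes the other generators. The $w$-normalized $q$-character is
\[
\chi_q^w(L(M_km))=\chi_q(L(M_km))/T_w(M_km).
\]

\begin{theorem}\label{thm:limits}
For every $w\in W$, the module $V^w_\infty(m)$ is simple and isomorphic to $L_w(T_w\bpsi)$. Both limits below exist in $\CA_w$, and
\[
\lim_{R\to-\infty}\ \lim_{k\to\infty}\pi_R\bigl(\chi_q^w(L(M_km))\bigr)=\frac{\chi_q(V^w_\infty(m))}{T_w\bpsi}=c_w^{-w\omega_i^\vee}\,\frac{\chi_q(\Lsh_w(T_w\bpsi))}{T_w\bpsi}.
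\]
\end{theorem}
\begin{proof}
We start with $w=e$, where the result is known \cite{HJ,HL}. Put $F_k=\chi_q^e(L(M_km))$ and $F=\chi_q(L(\bpsi))/\bpsi$. The degrees of $M_km$ and $\bpsi$ are antidominant, so $F_k$ and $F$ are supported on $\fa$, by Theorem~\ref{thm:shifted}. The module $L(M_km)$ is a subquotient of $L(e^{k\omega_i}\bpsi_{i,aq_i^{-2k}})\otimes L(\bpsi)$. The first factor has polynomial highest $l$-weight, so its normalized $q$-character is $c_e^{\omega_i^\vee}$. Hence $F_k\le c_e^{\omega_i^\vee}F$, and taking the parts supported on $\fa$ gives $F_k\le F$.

By \eqref{eq:dim}, $V_\infty^e(m)$ therefore lies in $\catO$, and $\chi(V^e_\infty(m))\le\chi(L(\bpsi))$. It has $L(\bpsi)$ as a subquotient, so equality holds. It follows that $F_k\to F$.

For general $w$, formula \eqref{eq:dim} and Corollary~\ref{cor:main} give
\[
\chi(V_\infty^w(m))=w\,\chi(L(\bpsi))=\chi(L_w(T_w\bpsi)).
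\]
Since $L_w(T_w\bpsi)$ is a subquotient of $V_\infty^w(m)$, the two modules are isomorphic.

For $\bpsi'\in\fr$, put $\Sigma(\bpsi')=\Theta_w(\bpsi')/T_w(\bpsi')$. This is multiplicative in $\bpsi'$, equals $1$ on constants, and satisfies $\chi(\Sigma(\bpsi'))=1$. By Proposition~\ref{prop:twist}(2), the $q$-character of a finite-dimensional $\U$-module is fixed by every $\Theta_j$. Applying $\Theta_w$ to $\chi_q(L(M_km))=M_kmF_k$, we get
\[
\chi_q^w(L(M_km))=\Sigma(\bpsi_{i,aq_i^{-2k}})\cdot\Sigma(\bpsi)\cdot\Theta_w(F_k).
\]
All three factors lie in $\CA_w$, by \eqref{eq:T} and \eqref{eq:Theta}.

The first factor is the shift of $\Sigma(\bpsi_{i,a})$ by $q_i^{-2k}$. Each weight component of $\Sigma(\bpsi_{i,a})$ involves finitely many $A_{j,aq^n}$, and for large $k$ the map $\pi_R$ replaces all their shifts by constants. So $\pi_R(\Sigma(\bpsi_{i,aq_i^{-2k}}))$ tends to $\chi(\Sigma(\bpsi_{i,a}))=1$. Also $\Theta_w(F_k)\to\Theta_w(F)$. Thus the inner limit is $\pi_R(G)$, where
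\[
G=\Sigma(\bpsi)\Theta_w(F)=\chi_q(L_w(T_w\bpsi))/T_w\bpsi
\]
by Corollary~\ref{cor:main}. Each weight component of $G$ is a finite sum, so $\pi_R(G)\to G$ as $R\to-\infty$. The last equality in the statement is Theorem~\ref{thm:shifted}(2).
\end{proof}

This proves Conjectures 3.14 and 5.18(1),(2) of \cite{W}. Combined with Corollary~\ref{cor:same} for $\bP=\bpsi_{i,a}$, it also proves Conjecture 6.2 there.

\begin{example}
Let $\g=\mathfrak{sl}_3$, $i=1$, $m=1$ and $w=s_2s_1$. Then $T_w\bpsi=\bpsi_{2,aq^3}$ is polynomial, so the limit is $c_w^{\omega_2^\vee}=(1-e^{\alpha_2})^{-1}(1-e^{\alpha_1+\alpha_2})^{-1}$. This agrees with the direct computation in \cite[Example~3.17]{W}.
\end{example}

\section{Equivalences between the categories \texorpdfstring{$\catO^w$}{Ow}}\label{sec:equiv}

The Grothendieck ring does not distinguish the categories $\catO^w$. We show that extensions between one-dimensional modules do. Let $\Gamma$ be the automorphism group of the affine Dynkin diagram. It acts on $\Lambda$ by $\pi(\alpha_j)=\alpha_{\pi(j)}$, $j\in\hat I$, and preserves the root system.

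\begin{theorem}\label{thm:equiv}
For $w,w'\in W$, the following conditions are equivalent.
\begin{enumerate}
\item $\catO^w$ and $\catO^{w'}$ are equivalent as categories.
\item $\catO^w$ and $\catO^{w'}$ are equivalent as monoidal categories.
\item $\pi(w\Lambda_-)=w'\Lambda_-$ for some $\pi\in\Gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each $\pi\in\Gamma$ defines a Hopf automorphism of $\Uqb$, so (3) implies (2). Clearly (2) implies (1). For $\g=\sltwo$, condition (3) always holds. So let $\g$ have rank at least $2$, and let $F:\catO^w\to\catO^{w'}$ be an equivalence. It is automatically additive and exact. Write $\Ci_\lambda$ for the one-dimensional module of weight $\lambda\in\ft$.

\emph{Step 1: $F$ permutes the one-dimensional modules.} We claim that they are the only simple objects all of whose self-extensions split. On a self-extension of $\Ci_\lambda$, the $k_j$ act by scalars and the $e_j$ act by zero, so it splits. If $\bpsi$ is not constant, consider $L_w(\bpsi)\otimes\Ci[z]/(z^2)$ with the action of $e_0$ multiplied by $1+z$. On the top weight space, $\phi_j(u)$ acts by $\psi_j(u)+zu\psi_j'(u)$. This is not semisimple for some $j$, so the extension does not split. Thus $F(\Ci_\lambda)\simeq\Ci_{h(\lambda)}$ for a bijection $h$ of $\ft$.

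\emph{Step 2: $h$ is affine on $\Lambda$.} A non-split extension with quotient $\Ci_\lambda$ and submodule $\Ci_\nu$ exists if and only if $\nu-\lambda=\alpha_j$ for some $j\in\hat I$. Hence there are permutations $\pi_\lambda$ of $\hat I$ with $h(\lambda+\alpha_j)=h(\lambda)+\alpha_{\pi_\lambda(j)}$. For $j\ne k$, computing $h(\lambda+\alpha_j+\alpha_k)$ in two ways gives
\[
\alpha_{\pi_\lambda(j)}+\alpha_{\pi_{\lambda+\alpha_j}(k)}=\alpha_{\pi_\lambda(k)}+\alpha_{\pi_{\lambda+\alpha_k}(j)}.
\]
The coefficients of a non-trivial linear relation among the $\alpha_j$ have non-zero sum. So the two sides involve the same indices. As $\pi_\lambda(j)\ne\pi_\lambda(k)$, we get $\pi_{\lambda+\alpha_j}(k)=\pi_\lambda(k)$ for all $k\neq j$, and hence $\pi_{\lambda+\alpha_j}=\pi_\lambda$.

The $\alpha_j$ ($j\in\hat I$) generate $\Lambda$ as a monoid. Therefore $\pi=\pi_0$ extends to a linear automorphism of $\Lambda$, and $h(\beta)=h(0)+\pi(\beta)$ for $\beta\in\Lambda$.

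\emph{Step 3: $\pi(w\Lambda_-)=w'\Lambda_-$.} Let $\lambda\in\ft$ and $0\ne\beta\in\Lambda$. Some object of $\catO^w$ contains $\Ci_{\lambda+n\beta}$ for all $n\ge0$ if and only if $\beta\in w\Lambda_-$. Indeed, the direct sum is such an object if $\beta\in w\Lambda_-$. Otherwise, a translate of $w\Lambda_-$ contains only finitely many of these weights. This property is preserved by $F$ and by its inverse.

\emph{Step 4: $\pi\in\Gamma$.} Let $j\ne k$ in $\hat I$ and $n\geq0$. The roots $\alpha_j$ and $\alpha_k$ are linearly independent. We claim that a uniserial module with composition factors, from top to socle,
\[
\Ci_\lambda,\quad\Ci_{\lambda+\alpha_k},\quad\Ci_{\lambda+\alpha_k+\alpha_j},\quad\dots,\quad\Ci_{\lambda+\alpha_k+n\alpha_j}
\]
exists if and only if $n\le-C_{jk}$.

In such a module, a non-zero vector $v$ of weight $\lambda$ satisfies $e_j^ne_kv\ne0$, because extensions between consecutive factors do not split. Also $e_jv=0$, for weight reasons. The Serre relation then gives $e_j^{1-C_{jk}}e_kv=0$, so $n\le-C_{jk}$.

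Conversely, let $n\le-C_{jk}$. Take basis vectors $v,v_0,\dots,v_n$ of the listed weights. Put $e_kv=v_0$ and $e_jv_s=v_{s+1}$ for $s<n$, and let all other matrix entries of the $e_l$ be zero. Every monomial in every Serre relation then acts by zero, so this is a module of the required kind.

By the claim and Step 2, $C_{\pi(j)\pi(k)}=C_{jk}$. Thus $\pi\in\Gamma$, and (3) holds.
\end{proof}

\begin{corollary}\label{cor:equiv}
The category $\catO^w$ is equivalent to $\catO$ if and only if $w$ permutes the set $\{\alpha_j\}_{j\in\hat I}$. The number of such $w$ is $\det(C_{ij})_{i,j\in I}$. In types $E_8$, $F_4$ and $G_2$, the categories $\catO^w$ are pairwise inequivalent.
\end{corollary}
\begin{proof}
An element of $W$ that permutes this set preserves inner products, so it belongs to $\Gamma$. Conversely, suppose $\pi\Lambda_-=w\Lambda_-$ with $\pi\in\Gamma$. Then $w^{-1}\pi$ is an automorphism of the root system that permutes the simple roots, so it fixes $\alpha_0$. Hence $w$ permutes the set.

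These elements form a group isomorphic to the quotient of the coweight lattice by the coroot lattice \cite[Chapter~VI, \S2.3]{Bou}, whose order is the stated determinant. In types $E_8$, $F_4$ and $G_2$, the group $\Gamma$ is trivial.
\end{proof}

\begin{example}
For $\g=\mathfrak{sl}_3$ there are two equivalence classes, distinguished by the parity of $l(w)$. In particular, $\catO^{s_1}$ and $\catO^{w_0}$ are not equivalent to $\catO$, although by Corollary~\ref{cor:main} their Grothendieck rings are isomorphic to that of $\catO$ with matching simple classes.
\end{example}

\end{document}
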